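\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,thmtools,thm-restate,enumitem,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\MC}{Mc}
\DeclareMathOperator{\Fr}{Fr}

\title[Automorphisms of free-by-cyclic groups via cuts]{Free-by-cyclic groups, framed automorphisms and thin cuts}
\author{Claude}
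\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Andrew and Martino: the outer automorphism group of $F_n\rtimes_\varphi\Z$ is finitely generated (i) if $\varphi$ grows linearly, and (ii) if $n\le 3$.

The main step is an elementary proof, using the submodularity of cuts, that McCool groups of virtually free groups are finitely generated. In the linear case, the only result we need about automorphisms of free groups is the existence of efficient Dehn twist representatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free-by-cyclic groups}

An automorphism $\varphi$ of the free group $F=F_n$ of finite rank $n$ defines the free-by-cyclic group
\[G=F\rtimes_\varphi\Z=\langle F,t \mid txt^{-1}=\varphi(x),\ x\in F\rangle.\]
Up to isomorphism, $G$ depends only on the outer class $\Phi$ of $\varphi$, and much of its structure is governed by the growth of $\Phi$. The group $\Out(G)$ was described by Levitt~\cite{LevGBS} when $\Phi$ has finite order, and by Bogopolski, Martino and Ventura~\cite{BMV} when $n=2$. Andrew and Martino~\cite{AM} then proved the following two theorems.

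\begin{restatable}{thm}{linear}\label{thm:linear}
If $\varphi\in\Aut(F_n)$ has linear growth, then $\Out(F_n\rtimes_\varphi\Z)$ is finitely generated.
\end{restatable}

\begin{restatable}{thm}{rankthree}\label{thm:three}
If $n\le3$, then $\Out(F_n\rtimes_\varphi\Z)$ is finitely generated for every $\varphi\in\Aut(F_n)$.
\end{restatable}

More recently, Andrew, Guerch, Horbez and Wade~\cite{AGHW} showed that $\Out(G)$ is of type VF for every free-by-cyclic group. Both papers construct an invariant tree as a tree of cylinders and analyse the automorphisms preserving it. Both handle the vertex groups with the equivariant McCool theorem of Bestvina, Feighn and Handel~\cite{BFHMc}.

Our purpose is to prove Theorems~\ref{thm:linear} and~\ref{thm:three} with much less. We keep from~\cite{AM} the plan of acting on a nearly canonical tree and dividing the vertex groups by central subgroups, and make three changes.

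First, we work with \emph{framed} McCool groups, in which the conjugating elements are part of the data. The product of the framed groups at the vertices of a splitting maps to $\Out(G)$, and in our situation the image has finite index. This replaces the filtration of Bass and Jiang~\cite{BJ}, and it also makes the passage to the central quotient a matter of a few lines.

Second, we prove the required fact about vertex groups from first principles.

\begin{restatable*}{thm}{vfree}\label{thm:vfree}
Let $H$ be a finitely generated virtually free group and $\cH$ a finite non-empty tuple of finitely generated subgroups. Then the framed McCool group $\Fr(H;\cH)$ is finitely generated.
\end{restatable*}

Finite generation of the corresponding McCool groups is known: see McCool~\cite{McCool} for free groups, and~\cite{BFHMc,AM} or Dahmani and Guirardel~\cite{DG} in general. Our contribution is the short proof. Its thin cuts and corner arguments are adapted from the structure trees of Dicks and Dunwoody~\cite[Chapter II]{DD}, whose ancestor for finite graphs is due to Gomory and Hu~\cite{GH}. Breaking ties with a second length function is in the spirit of Culler and Vogtmann~\cite{CV}.

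Third, in the linear and quadratic cases we show directly that the natural splitting is nearly canonical. We therefore need neither trees of cylinders nor the Parabolic Orbits Theorem.

The exponential case of Theorem~\ref{thm:three} follows the same route as in~\cite{AM}, through the work of Guirardel and Levitt~\cite{GL}. No result of~\cite{AM} or~\cite{AGHW} is assumed anywhere. Theorem~\ref{thm:linear} does not depend on Sections~\ref{sec:exp} and~\ref{sec:quad}.

\section{Background}

\subsection{Notation and McCool groups}

Maps act on the left, and $\Ad(g)(x)=gxg^{-1}$. For $G=F\rtimes_\varphi\Z$ we write $\chi\colon G\to\Z$ for the projection with kernel $F$. Recall that a non-trivial element of $F$ lies in a unique maximal cyclic subgroup of $F$, which is its centraliser and is self-normalising.

We use Bass--Serre theory as in~\cite{Serre}. When a group $G$ acts on a tree, $G_v$ and $G_e$ denote stabilisers, and $\Inc_v$ is the tuple of stabilisers of representatives for the $G_v$-orbits of edges leaving $v$.

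\begin{defn}
Let $\cH=(H_1,\dots,H_k)$, with $k\ge1$, be a tuple of subgroups of a group $G$. The \emph{framed McCool group} is
\[\Fr(G;\cH)=\{(\alpha,g_1,\dots,g_k)\in\Aut(G)\times G^k : \alpha=\Ad(g_i)\text{ on }H_i\text{ for all }i\},\]
with product $(\alpha,(g_i))(\beta,(h_i))=(\alpha\beta,(\alpha(h_i)g_i))$. Its image in $\Out(G)$ is the \emph{McCool group} $\MC(G;\cH)$.
\end{defn}

The kernel of $\Fr(G;\cH)\to\Aut(G)$ is isomorphic to the product of the centralisers $C_G(H_i)$, and the image is the full preimage of $\MC(G;\cH)$. Taking $\cH=(1)$ gives $\MC(G;\cH)=\Out(G)$.

\subsection{Automorphisms of free groups}

Under iteration of $\Phi\in\Out(F_n)$, the length of a conjugacy class grows either exponentially or like a polynomial of degree less than $n$. The growth of $\Phi$ is that of its fastest class. It is unchanged by taking positive powers, and it is bounded exactly when $\Phi$ has finite order; see~\cite{LevGrowth}.

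A linearly growing $\Phi$ has a positive power $\Phi^r$ which is a Dehn twist (\cite{KLV}; see~\cite{Bering} for a detailed construction). Every Dehn twist has an efficient representative on a graph of groups~\cite[Definition 6.2, Proposition 6.4 and Section 8]{CL}. We state these facts in terms of the Bass--Serre tree.

\begin{thm}[\cite{KLV,CL}]\label{thm:twist}
Suppose that $\Phi$ has linear growth. Then for some $r\ge1$ the group $G^0=\chi^{-1}(r\Z)$ acts without inversions on a tree $T$, with a finite non-zero number of $F$-orbits of edges, and there is an element $z_v\in\chi^{-1}(r)$ for each vertex $v$, such that:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $G^0_v=F_v\times\langle z_v\rangle$, where $F_v$ is finitely generated and non-abelian;
\item if $e$ is an edge from $v$ to $w$, then $F_e$ is a maximal cyclic subgroup of $F$, and the \emph{twistor} $z_v^{-1}z_w$ of $e$ is a non-trivial element of $F_e$;
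\item the twistors of distinct edges leaving a vertex have no common positive power.
\end{enumerate}
\end{thm}

To pass from~\cite{CL} to this form, adjoin to the path group a letter $s$ acting as the twist. The vertex $v$ reached by a path word $p$ then has $z_v=psp^{-1}$. Condition (D2) expresses the absence of proper powers and unused edges, and (D3) the absence of positively bonded edges.

Finally, $\Out(F_2)=\GL_2(\Z)$. Hence a polynomially growing element of $\Out(F_2)$ has a positive power represented in some basis by
\begin{equation}\label{eq:ranktwo}
a\mapsto a,\qquad b\mapsto ba^\ell\qquad(\ell\in\Z).
\end{equation}

\section{Extending actions to the automorphism group}

\subsection{Nearly canonical actions}

Following~\cite{AM}, call a $G$-tree $T$ \emph{nearly canonical} if some finite index subgroup $\cA\le\Aut(G)$ containing $\Inn(G)$ acts on $T$, with $\Ad(g)$ acting as $g$. Then $\alpha(gx)=\alpha(g)\alpha(x)$ for $\alpha\in\cA$, $g\in G$ and $x\in T$.

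We also borrow the following observation from~\cite{AM}. If $G$ is finitely generated and $G^0$ is a normal subgroup of finite index, then the automorphisms preserving $G^0$ form a finite index subgroup of $\Aut(G)$ containing $\Inn(G)$. Whenever such a subgroup acts on a tree, so does $G$, through $\Ad$.

\subsection{Automorphisms which preserve a splitting}

The next proposition uses the standard formulae for automorphisms of graphs of groups~\cite{BJ,LevHyp}.

\begin{prop}\label{prop:glue}
Let $T$ be a nearly canonical $G$-tree with a finite non-zero number of orbits of edges, on which $\cA$ acts without inversions. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each edge $e$, the stabiliser $\cA_e$ has finite image in $\Out(G_e)$;
\item for each vertex $v$, the group $\Fr(G_v;\Inc_v)$ is finitely generated.
\end{enumerate}
Then $\Out(G)$ is finitely generated.
\end{prop}

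\begin{proof}
Choose a set $\mathcal V$ of orbit representatives of vertices, and a set $\mathcal E$ of orbit representatives of oriented edges, each starting in $\mathcal V$. For $e\in\mathcal E$, let $e^*\in\mathcal E$ represent the reversed edge $\bar e$. Choose $t_e\in G$ with $t_ee^*=\bar e$ and $t_{e^*}=t_e^{-1}$.

The path group $\Pi$ is generated by the groups $G_v$ ($v\in\mathcal V$) and letters $[e]$ ($e\in\mathcal E$), subject to $[e^*]=[e]^{-1}$ and $[e]^{-1}x[e]=t_e^{-1}xt_e\in G_{e^*}$ for $x\in G_e$. Let $\pi\colon\Pi\to G$ be the inclusion on each $G_v$ and send $[e]$ to $t_e$. It identifies $G$ with the subgroup of words spelling loops at a base vertex $v_0$.

Given $(\alpha_v,(g_e))\in\Fr(G_v;\Inc_v)$ for each $v\in\mathcal V$, the assignments
\[x\mapsto\alpha_v(x)\quad(x\in G_v),\qquad [e]\mapsto g_e[e]g_{e^*}^{-1}\]
respect the relations of $\Pi$ and preserve loops. This defines a homomorphism
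\[\rho\colon\prod_{v\in\mathcal V}\Fr(G_v;\Inc_v)\to\Out(G).\]
By (ii), it is enough to show that its image has finite index.

Let $\cA'_e$ be the kernel of $\cA_e\to\Out(G_e)$. The group $\Inn(G)\cA_e$ is the stabiliser of the orbit $Ge$, so it has finite index in $\cA$. By (i), so does $\cA'=\bigcap_{e\in\mathcal E}\Inn(G)\cA'_e$.

Let $\alpha\in\cA'$. For each $e\in\mathcal E$ there is $k_e\in G$ such that $\alpha e=k_ee$ and $\alpha=\Ad(k_e)$ on $G_e$. The element $\alpha(t_e)^{-1}k_et_e$ has these two properties for $e^*$, so we may take it to be $k_{e^*}$. Choose $k_v\in G$ with $\alpha v=k_vv$. Put $\alpha_v=\Ad(k_v^{-1})\alpha|_{G_v}$, and put $g_e=k_v^{-1}k_e\in G_v$ for each $e$ leaving $v$.

These data define an element of the domain of $\rho$, and so an automorphism $\beta$ of $\Pi$. If $x\in G_v$, and $e$ and $e^*$ start at $v$ and $w$, then
\[\pi\beta(x)=k_v^{-1}\alpha(x)k_v,\qquad \pi\beta([e])=k_v^{-1}\alpha(t_e)k_w.\]
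Along a loop the intermediate factors cancel, so $\beta$ induces $\Ad(k_{v_0}^{-1})\alpha$ on $G$. Thus the image of $\rho$ contains that of $\cA'$.
\end{proof}

\section{Periodic automorphisms}

\subsection{Strategy}

When $\Phi$ has finite order, $G$ is a central extension of a virtually free group $H$. Most of this section concerns $H$. We will:
\begin{itemize}
\item realise $\Fr(H;\cH)$ as a group of permutations of a set $V$;
\item let it act cofinitely on a locally finite graph whose vertices are trees containing $V$;
\item show by a descent argument that this graph is connected;
\item lift the result to central extensions.
\end{itemize}

\subsection{Trees and cuts}

Fix a finitely generated virtually free group $H$ and finitely generated subgroups $\cH=(H_1,\dots,H_k)$. We may assume that $H$ is infinite. It acts freely on $V=H\times\{1,\dots,k\}$ by left multiplication. The permutations of $V$ that normalise $H$ and preserve each of its orbits are exactly the maps
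\[(x,i)\mapsto(\alpha(x)g_i,i),\qquad \alpha\in\Aut(H),\ g_i\in H.\]
For each $s$ in a finite generating set of $H_i$, consider the $H$-orbit of ordered pairs
\[X_{i,s}=\{((x,i),(xs,i)):x\in H\}.\]
The map above preserves $X_{i,s}$ if and only if $\alpha(s)=g_isg_i^{-1}$. So $M=\Fr(H;\cH)$ is the group of such permutations which preserve every $X_{i,s}$. Note that $H\le M$. Let $X$ be the union of the $X_{i,s}$.

\begin{defn}
A \emph{$V$-tree} is a locally finite tree $T$ with a cocompact action of $H$, possibly with inversions, which contains the $H$-set $V$ among its vertices, and in which every vertex outside $V$ has valence at least $3$. Each edge divides $V$ into two sets, its \emph{sides}. We write $\Sigma(T)$ for the set of all sides, and identify $V$-trees having the same sides.
\end{defn}

Sides are non-empty, and distinct edges have distinct sides. Stabilisers are finite, since $H$ acts freely on $V$. The group $M$ acts on the set of $V$-trees.

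This set is non-empty. Indeed, $H$ acts cocompactly with finite stabilisers on a locally finite tree~\cite{KPS}. Attach the points of $V$ equivariantly as leaves, take their convex hull, and suppress the vertices of valence $2$.

A set $A\subseteq V$, with complement $A^c$, is \emph{supported} on a finite subtree $S$ of $T$ if it separates no two points of $V$ lying in the same component of $T\setminus S$. We then call $A$ a \emph{cut}, and a \emph{local cut} of $T$ if $S$ can be taken to be one vertex. Every cut is a (finite) Boolean combination of sides of $T$.

Being a cut does not depend on $T$: it is equivalent to separating only finitely many pairs from each $H$-orbit in $V\times V$. In one direction, the geodesics joining the separated pairs of one orbit have a fixed length and meet $S$. In the other, colour each vertex of $T$ according to whether a chosen nearest point of $V$ lies in $A$. An edge whose ends have different colours is within bounded distance of both points of a separated pair. There are therefore finitely many such edges, and any $S$ containing them supports $A$.

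Two cuts $A$ and $B$ \emph{cross} if their four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$ and $A^c\cap B^c$ are all non-empty. A cut crossing no side of $T$ is local. For if a supporting subtree has an edge, then one side of that edge lies in $A$ or in $A^c$, and the subtree can be made smaller.

\begin{defn}
A \emph{capacity} is an $H$-invariant function $c$ from cuts to non-negative integers, such that $c(A)=c(A^c)$ and
\begin{equation}\label{eq:sub}
c(A\cap B)+c(A\cup B)\le c(A)+c(B).
\end{equation}
\end{defn}

The number $\kappa(A)$ of pairs in $X$ separated by $A$ is a capacity, as one checks one pair at a time. It is $M$-invariant.

\begin{lem}\label{lem:finite}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The number of $H$-orbits of edges in a $V$-tree is uniformly bounded.
\item For each $K$, the $V$-trees with $\kappa\le K$ on all sides form finitely many $M$-orbits.
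\item The stabiliser in $M$ of a $V$-tree contains $H$ with finite index.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a normal free subgroup of finite index in $H$. It acts freely on any $V$-tree $T$. The graph $Y=N\backslash T$ has fundamental group $N$, and at most $k[H:N]$ vertices of valence less than $3$. So $Y$ has bounded size, proving (i).

Suppose $\kappa\le K$ on $\Sigma(T)$. If the geodesic joining a pair in $X$ contains $j$ edges of an orbit $Ne$, then $e$ separates $j$ translates of the pair, and so $j\le K$. Hence these geodesics have bounded length.

Decorate $Y$ with the group of automorphisms induced by $H$, the image of each $H\times\{i\}$, and, for each $X_{i,s}$, the set of images of the corresponding geodesics. Only finitely many decorated graphs arise, up to isomorphism. We recover $H$ as the group of all lifts of the given automorphisms, and $X_{i,s}$ as the pairs of endpoints of all lifts of the given paths. So an isomorphism of decorated graphs lifts to an isomorphism of trees which restricts on $V$ to an element of $M$. This proves (ii).

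For (iii), choose $R$ so that the pairs at distance at most $R$ in $T$ form a connected graph on $V$. The stabiliser of $T$ permutes the finitely many $H$-orbits of such ordered pairs. An element that preserves each of these orbits and fixes a point of $V$ also fixes its neighbours in the graph, by freeness, and hence is trivial. So the kernel of this permutation action is $H$.
\end{proof}

\subsection{Improving a tree}

Fix a capacity $c$. For a $V$-tree $T$ and a cut $A$, let $\mu_T(A)$ be the least $\lambda\ge0$ such that $A$ is a Boolean combination of sides of $T$ of capacity at most $\lambda$. The function $\mu_T$ is $H$-invariant, and its value on a Boolean combination is at most its largest value on the terms.

Call $T$ \emph{thin} if $\mu_T(B)=c(B)$ for every side $B$. Call a cut $A$ \emph{bad} for $T$ if $\mu_T(A)>c(A)$. We aim for a thin tree with no bad cuts. The first lemma shows that this is a local condition.

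\begin{lem}\label{lem:local}
If $T$ is thin and has no bad local cut, then it has no bad cut.
\end{lem}

\begin{proof}
We induct on the size of a subtree $S$ supporting the cut $A$. Suppose $S$ has an edge, with sides $B$ and $B^c$. Each corner of $A$ and $B$ is supported on a smaller subtree, so neither it nor its complement is bad.

Since $c(B)=\mu_T(B)$, one of the two corners contained in $B$ has capacity at least $c(B)$. The same holds for $B^c$. Exchanging $A$ and $A^c$ if necessary, assume $c(A\cap B)\ge c(B)$. Then $c(A\cup B)\le c(A)$ by~\eqref{eq:sub}. There are two cases.

If $c(A\cap B^c)\ge c(B)$, then likewise $c(A\cup B^c)\le c(A)$. As $A=(A\cup B)\cap(A\cup B^c)$, we get $\mu_T(A)\le c(A)$.

Otherwise $c(A\cup B)=c(A^c\cap B^c)\ge c(B)$. Then $c(B)\le c(A)$, and $c(A\cap B)\le c(A)$ by~\eqref{eq:sub}. As $A=(A\cap B)\cup((A\cup B)\setminus B)$, we again get $\mu_T(A)\le c(A)$.
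\end{proof}

\begin{lem}\label{lem:collapse}
For every $V$-tree $T$ there is a thin $V$-tree whose sides are those $B\in\Sigma(T)$ with $\mu_T(B)=c(B)$.
\end{lem}

\begin{proof}
Retain the edges with such sides and collapse the others. By induction on $\lambda$, every side of capacity at most $\lambda$ is a Boolean combination of retained sides of capacity at most $\lambda$. So $\mu_T$ is unchanged. In particular the retained sides still separate the points of $V$.

It remains to see that the collapsed subtrees are finite, for then local finiteness and the valence condition persist. By cocompactness there is $R$ such that the sides of each edge are Boolean combinations of sides of retained edges within distance $R$ of it. Given a sufficiently long path of collapsed edges, choose a point of $V$ beyond each end. These points are separated by a middle edge of the path, but by no retained edge within distance $R$ of it, a contradiction. So the collapsed subtrees have bounded diameter, and are finite.
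\end{proof}

\begin{lem}\label{lem:expand}
If $T$ has a bad local cut, then there are a bad cut $P$ and a $V$-tree $T^+$ with $\Sigma(T^+)=\Sigma(T)\cup H\cdot\{P,P^c\}$.
\end{lem}

\begin{proof}
Let $v$ be a vertex supporting a bad cut. Among the finitely many bad cuts supported on $v$, choose $P$ with $\lambda=c(P)$ least, and subject to this, minimal under inclusion. We claim that $P$ crosses no translate $Q=hP$ with $h\in H_v$.

Suppose it does, and call a cut \emph{cheap} if its $\mu_T$-value is at most $\lambda$. Cheap cuts form a Boolean algebra containing neither $P$ nor $Q$. A cut supported on $v$ is cheap if its capacity is less than $\lambda$. It is also cheap if its capacity is $\lambda$ and it is a proper subset of $P$ or of $Q$.

Applying~\eqref{eq:sub} to $P$ and $Q^c$ gives $c(P\setminus Q)+c(Q\setminus P)\le2\lambda$, so by symmetry we may assume that $P\setminus Q$ is cheap. Applying it to $P$ and $Q$ gives $c(P\cap Q)\le\lambda$ or $c(P\cup Q)<\lambda$. In the first case $P=(P\setminus Q)\cup(P\cap Q)$ is cheap. In the second, $Q=(P\cup Q)\setminus(P\setminus Q)$ is cheap. Both are contradictions, proving the claim.

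Let $D$ consist of the edges at $v$, together with $v$ itself if $v\in V$. The $H_v$-translates of $P$ define pairwise non-crossing partitions of the finite set $D$. Such partitions are the edge partitions of a unique finite tree whose vertices are labelled by the elements of $D$, with every vertex of valence at most $2$ receiving a label~\cite{Buneman}. By uniqueness, $H_v$ acts on this tree. Substitute it for $v$, attaching the elements of $D$ as labelled, and extend equivariantly. Being bad, $P$ is not $\emptyset$, $V$ or a side of $T$, so the new vertices outside $V$ have valence at least $3$.
\end{proof}

Say that two distinct $V$-trees are \emph{adjacent} if the sides of one are among the sides of the other.

\begin{prop}\label{prop:descent}
Suppose $c\le L$ on $\Sigma(T)$. Then a path of adjacent $V$-trees, with $c\le L$ on all their sides, joins $T$ to a thin $V$-tree with no bad cuts.
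\end{prop}

\begin{proof}
By Lemma~\ref{lem:collapse} we may assume $T$ is thin. If it has a bad cut, Lemmas~\ref{lem:local} and~\ref{lem:expand} give $P$ and $T^+$, with $\lambda=c(P)<\mu_T(P)\le L$. Apply Lemma~\ref{lem:collapse} to $T^+$ to obtain a new thin tree.

The trees $T$ and $T^+$ have the same sides of capacity less than $\lambda$. So every side of $T^+$ of capacity at most $\lambda$, including $P$, is retained. Thus, if $n_j$ counts the orbits of edges whose sides have capacity $j$, the vector $(n_0,\dots,n_L)$ has increased lexicographically. By Lemma~\ref{lem:finite}(i), this can happen only finitely often.
\end{proof}

\subsection{McCool groups for virtually free groups}

\vfree

\begin{proof}
Proposition~\ref{prop:descent}, applied to $\kappa$, gives a $V$-tree $T_0$ such that
\begin{equation}\label{eq:base}
\text{every cut $A$ is a Boolean combination of sides $B$ of $T_0$ with }\kappa(B)\le\kappa(A).
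\end{equation}
Let $K$ be the maximum of $\kappa$ on $\Sigma(T_0)$. Let $\Gamma$ be the graph of $V$-trees with $\kappa\le K$ on all sides, with adjacency as above. It is locally finite, because the sides of a neighbour of $T$ form an $H$-invariant set of local cuts of $T$, and there are finitely many orbits of local cuts. By Lemma~\ref{lem:finite}, $M$ acts on $\Gamma$ with finitely many orbits of vertices and finitely generated stabilisers. So it suffices to show that $\Gamma$ is connected.

For a cut $A$, let $\omega(A)$ be the least size of the edge boundary of a set of vertices of $T_0$ whose intersection with $V$ is $A$. Sizes of edge boundaries satisfy~\eqref{eq:sub}. Applying this to minimising sets for two cuts shows that $\omega$ is a capacity. Apart from $\emptyset$ and $V$, the cuts with $\omega\le1$ are exactly the sides of $T_0$.

Let $T\in\Gamma$, and choose an integer $p$ larger than every value of $\omega$ on $\Sigma(T)$. Apply Proposition~\ref{prop:descent} with
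\[c=p\kappa+\omega,\qquad L=pK+p-1.\]
Since $c\le L$ implies $\kappa\le K$, the resulting path stays in $\Gamma$. It ends at a tree $T'$ which, for $c$, is thin and has no bad cuts.

Let $A$ be a side of $T'$, and write it as in~\eqref{eq:base} using sides $B_j$ of $T_0$. Then
\[p\kappa(A)+\omega(A)=\mu_{T'}(A)\le\max_j\mu_{T'}(B_j)\le\max_jc(B_j)\le p\kappa(A)+1.\]
So $\omega(A)\le1$, and $A$ is a side of $T_0$. Hence $T'$ is equal or adjacent to $T_0$.
\end{proof}

\subsection{Lifting through the centre}

\begin{prop}\label{prop:centre}
Let $G$ be finitely generated, $\chi\colon G\to\Z$ a homomorphism, and $z$ a central element such that $\chi(z)\ne0$ and $H=G/\langle z\rangle$ is virtually free. For any finite non-empty tuple $\cH$ of finitely generated subgroups, the subgroup $\Fr^z(G;\cH)$ of $\Fr(G;\cH)$ given by $\alpha(z)=z$ is finitely generated.
\end{prop}

\begin{proof}
Consider the natural map $\Fr^z(G;\cH)\to\Fr(H;\overline\cH)$, where bars denote images in $H$. An element of the kernel has all $g_i\in\langle z\rangle$, and $\alpha(x)=xz^{\psi(\bar x)}$ for some $\psi\in\Hom(H,\Z)$. So the kernel embeds in $\Hom(H,\Z)\times\Z^k$ and is finitely generated.

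Let $d=\chi(z)$, and let $\bar\chi\colon H\to\Z/d\Z$ be the induced map. Then $x\mapsto(\bar x,\chi(x))$ identifies $G$ with
\[\{(y,j)\in H\times\Z:\bar\chi(y)=j\bmod d\}.\]
If $(\beta,(h_i))\in\Fr(H;\overline\cH)$ and $\bar\chi\beta=\bar\chi$, then $\beta\times\mathrm{id}$ and any lifts of the $h_i$ give a preimage. As $\Hom(H,\Z/d\Z)$ is finite, the image has finite index. It is therefore finitely generated by Theorem~\ref{thm:vfree}.
\end{proof}

\begin{cor}\label{cor:low}
Let $G=F_n\rtimes_\varphi\Z$, where $\Phi$ has finite order or $n\le2$. Then centralisers of subgroups of $G$ are finitely generated. So is $\Fr(G;\cH)$, for every finite non-empty tuple $\cH$ of finitely generated subgroups.
\end{cor}

\begin{proof}
Let $J\le G$. If $J\cap F\ne1$, then $C_G(J)\cap F$ is cyclic. Otherwise $J$ is cyclic, and $C_G(J)\cap F$ is the fixed subgroup of an automorphism of $F$, which is finitely generated by Gersten's theorem~\cite{Gersten}. Either way $C_G(J)$ is finitely generated.

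If $n\ge2$ and $\Phi$ has finite order, the centre of $G$ is an infinite cyclic group $\langle z\rangle$ meeting $F$ trivially. Proposition~\ref{prop:centre} applies, and $\Fr^z(G;\cH)$ has index at most $2$.

In the remaining cases it is enough to show that $\MC(G;\cH)$ is finitely generated. If $n=2$ and $\Phi$ has infinite order, then $\Out(G)$ is finite or virtually infinite cyclic by~\cite[Theorem 1.1]{BMV}. If $G$ is $\Z$ or the Klein bottle group, then $\Out(G)$ is finite. If $G=\Z^2$, then $\MC(G;\cH)$ is $\GL_2(\Z)$ or is virtually cyclic.
\end{proof}

\section{Exponential growth}\label{sec:exp}

\subsection{Relative hyperbolicity}

We quote two theorems. The rank bound in the first is due to Levitt~\cite[Proposition 1.4 and Theorem 4.1]{LevGrowth}.

\begin{thm}[\cite{GaLu,Ghosh,DL}]\label{thm:relhyp}
If $\varphi\in\Aut(F_n)$ grows exponentially, then $F_n\rtimes_\varphi\Z$ is hyperbolic relative to a finite, possibly empty, family $\cP$ of subgroups $F_m\rtimes_\psi\Z$, with $1\le m<n$ and $\psi$ polynomially growing.
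\end{thm}

In a torsion-free relatively hyperbolic group, a subgroup is \emph{elementary} if it is cyclic or parabolic. Maximal elementary subgroups are malnormal, distinct ones intersect trivially, and subgroups isomorphic to $\Z^2$ are parabolic. Let $\Out(G;\cP)$ be the group of outer automorphisms preserving the conjugacy class of each member of $\cP$.

\begin{thm}[{\cite[Section 3 and Theorem 4.3]{GL}}]\label{thm:GL}
Let $G$ be torsion-free, one-ended, and hyperbolic relative to a finite family $\cP$ of infinite, finitely generated, proper subgroups. Then $G$ acts cocompactly on a tree with infinite, finitely generated edge stabilisers, in which each edge has an endpoint with maximal elementary stabiliser. A finite index subgroup $\Out^1$ of $\Out(G;\cP)$ fits into an exact sequence
\[1\to\mathcal T\to\Out^1\to\prod_jM_j\times\prod_v\MC(G_v;\Inc_v)\to1.\]
Both products are finite. Each $M_j$ maps with finite kernel onto a finite index subgroup of the mapping class group of a compact surface, and each $G_v$ occurring is conjugate to a member of $\cP$. The group $\mathcal T$ is a quotient of a finite product of centralisers $C_{G_w}(G_e)$, with $w$ an endpoint of $e$.
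\end{thm}

\begin{thm}\label{thm:exp}
If $\varphi\in\Aut(F_3)$ grows exponentially, then $\Out(F_3\rtimes_\varphi\Z)$ is finitely generated.
\end{thm}

\begin{proof}
The group $G=F_3\rtimes_\varphi\Z$ is one-ended, since $F_3$ is a finitely generated infinite normal subgroup of infinite index. So Theorems~\ref{thm:relhyp} and~\ref{thm:GL} apply, and the members of $\cP$ have $m\le2$.

We first check that $\Out(G;\cP)$ has finite index, a special case of~\cite[Lemma 3.2]{MO}. Let $P\in\cP$ and $\alpha\in\Aut(G)$. By~\eqref{eq:ranktwo}, $P$ has a finite index subgroup generated by $\langle a,s\rangle\cong\Z^2$ and, when $m=2$, an element $b$ with $b^{-1}sb=a^\ell s$. The group $\alpha\langle a,s\rangle$ lies in a maximal parabolic subgroup $P'$. By malnormality, $P'$ contains $\alpha(b)$, and then all of $\alpha(P)$. Applying the same argument to $\alpha^{-1}$ gives $\alpha(P)=P'$. So $\Out(G)$ permutes the finitely many conjugacy classes in $\cP$.

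The right-hand term of the exact sequence is finitely generated, by Corollary~\ref{cor:low} and the finite generation of mapping class groups. That corollary also shows that $C_{G_w}(G_e)$ is finitely generated when $G_w$ is elementary. If $G_w$ is not elementary, malnormality at the other endpoint gives $C_{G_w}(G_e)\le G_e$. This centraliser is then an abelian subgroup of $G$, so it has rank at most $2$ and is finitely generated. Hence $\mathcal T$ is finitely generated too.
\end{proof}

\section{Linear growth}

\subsection{Strategy}

Take $G^0$, $T$ and the elements $z_v$ from Theorem~\ref{thm:twist}. We will:
\begin{itemize}
\item recognise the $z_v$, up to inversion, from their centralisers;
\item recognise adjacency in $T$ from relations between them, so that $T$ is nearly canonical;
\item apply Propositions~\ref{prop:glue} and~\ref{prop:centre}.
\end{itemize}
Closely related descriptions of this splitting appear in~\cite{AM,DT}.

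\subsection{Invariance of the tree}

By (D1), $z_v$ is the unique generator of the centre of $G^0_v$ on which $\chi$ is positive. So $gz_vg^{-1}=z_{gv}$ for $g\in G^0$. By (D2), an edge $e$ at $v$ has stabiliser $G^0_e=F_e\times\langle z_v\rangle\cong\Z^2$.

\begin{lem}\label{lem:cent}
Conditions \textup{(D1)--(D3)} imply the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u$ generates some $F_e$, then $\Fix(u)$ is a segment $v_0,\dots,v_m$ of uniformly bounded length, and $z_{v_i}=z_{v_0}u^{n_i}$ for a strictly monotone sequence $(n_i)$.
\item If $1\ne g\in G^0$ has non-cyclic centraliser in $G^0$, then this centraliser fixes a vertex.
\item The non-abelian centralisers of non-trivial elements of $G^0$ are exactly the vertex stabilisers. Moreover $C_{G^0}(z_v^j)=G^0_v$ for all $j\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every edge of $\Fix(u)$ has $F$-stabiliser $\langle u\rangle$. As $\langle u\rangle$ is self-normalising in $F$, no two of these edges are in the same $F$-orbit, which bounds their number. Their twistors are non-trivial powers of $u$. By (D3), at most one positive and one negative power occur on the edges leaving a given vertex. The statement follows.

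(ii) Let $g\ne1$ fix a geodesic pointwise. Call an interior vertex $v$ a \emph{turn} if the two edges of the geodesic at $v$ have different $F$-stabilisers. These then intersect trivially, so $g=z_v^j$ with $j=\chi(g)/r\ne0$. Two consecutive turns $v,w$ would lie in a single $\Fix(u)$, and then $z_v^j\ne z_w^j$ by (i). So there is at most one turn, and the geodesic has bounded length.

Consequently, if $g$ is elliptic, its centraliser preserves the bounded tree $\Fix(g)$ and so fixes a vertex. If $g$ is hyperbolic, its centraliser acts faithfully on its axis by translations, and is cyclic.

(iii) If the centraliser of $g\ne1$ is non-abelian, then by (ii) it lies in some $F_w\times\langle z_w\rangle$. This forces $g\in\langle z_w\rangle$, so the centraliser equals $G^0_w$. In particular $C_{G^0}(z_v^j)$ is a vertex stabiliser containing $G^0_v$. Since edge stabilisers are abelian, $G^0_v$ fixes only $v$.
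\end{proof}

Note that the $z_v$ are therefore pairwise distinct.

\begin{lem}\label{lem:adj}
Distinct vertices $v,w$ are adjacent if and only if $z_v$ and $z_w$ commute and there are no integers $p,q>0$ and vertex $x$ with
\[z_x^{p+q}=z_v^pz_w^q.\]
\end{lem}

\begin{proof}
The elements $z_v,z_w$ commute when $v,w$ are adjacent, so we may assume that they commute. Then $z_v^{-1}z_w$ is a non-trivial element of $F$ centralising both, and it fixes $v$ and $w$ by Lemma~\ref{lem:cent}(iii). So $v,w$ are vertices $v_i,v_j$ of a segment $\Fix(u)$ as in Lemma~\ref{lem:cent}(i).

If $x$ solves the equation, then $u$ centralises $z_x^{p+q}$, so $x$ is also a vertex $v_h$ of the segment. The equation now reads $(p+q)n_h=pn_i+qn_j$. This has a solution with $p,q>0$ exactly when $h$ lies strictly between $i$ and $j$.
\end{proof}

\begin{prop}\label{prop:lintree}
The action of $G^0$ on $T$ extends to a nearly canonical action of $G$, with $\alpha(z_v)=z_{\alpha v}$ for all $\alpha\in\cA$.
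\end{prop}

\begin{proof}
Let $Z$ be the set of all $z_v$. By Lemma~\ref{lem:cent}(iii), $\Aut(G^0)$ preserves $Z\cup Z^{-1}$. Both $Z$ and $Z^{-1}$ are finite unions of conjugacy classes of $G^0$. So the group $\cA$ of automorphisms of $G$ preserving both $G^0$ and $Z$ has finite index. It contains $\Inn(G)$, because $\chi$ is positive on $Z$ and negative on $Z^{-1}$.

The rule $\alpha(z_v)=z_{\alpha v}$ defines an action of $\cA$ on the vertices, which preserves adjacency by Lemma~\ref{lem:adj}. For $g\in G^0$, the automorphism $\Ad(g)$ acts as $g$.
\end{proof}

\linear*

\begin{proof}
Subdivide the tree of Proposition~\ref{prop:lintree} at the midpoints of its edges, so that there are no inversions. We check the hypotheses of Proposition~\ref{prop:glue}.

Let $e$ be half of an original edge $[v,w]$. The torsion-free group $G_e$ contains $\langle z_v,z_w\rangle\cong\Z^2$ with finite index, so it is $\Z^2$ or the Klein bottle group. In the first case $\cA_e$ acts trivially on $G_e$, since it fixes $z_v$ and $z_w$. In the second, $\Out(G_e)$ is finite.

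For a vertex $x$, put $z=z_x$ if $x$ is an original vertex, and $z=z_vz_w$ if $x$ is the midpoint of $[v,w]$. Then $z$ is central in $G_x$ and $\chi(z)>0$. As $G^0_x$ has finite index in $G_x$, the group $G_x$ is finitely generated and $G_x/\langle z\rangle$ is virtually free. The incident edge groups contain $z$, so $\Fr(G_x;\Inc_x)=\Fr^z(G_x;\Inc_x)$. This is finitely generated by Proposition~\ref{prop:centre}.
\end{proof}

\section{Quadratic growth}\label{sec:quad}

\subsection{Strategy}

Let $\Phi\in\Out(F_3)$ have quadratic growth. As in~\cite{AM}, we write a finite index subgroup $G^0$ of $G$ as an HNN extension over $\Z$. We then show that its Bass--Serre tree is itself invariant under $\Aut(G^0)$, and apply Proposition~\ref{prop:glue} and Corollary~\ref{cor:low}.

\subsection{A normal form and its tree}

By~\cite[Theorem 5.1.8 and Corollary 5.7.6]{BFH}, a positive power of $\Phi$ is represented by a homotopy equivalence of a finite graph which fixes the vertices and sends each edge $e_i$ to $e_iu_i$, with $u_i$ a loop in the earlier edges. Delete edges from the top until no component has rank $3$. Some component then has rank $2$, and it gives an invariant free factor $E$.

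An automorphism of $E*\langle c\rangle$ preserving $E$ sends $c$ into $Ec^{\pm1}E$. Passing to a further power and using~\eqref{eq:ranktwo}, we find a basis $a,b,c$ of $F$ with $E=\langle a,b\rangle$, an integer $r\ge1$ and an element $s\in\chi^{-1}(r)$, such that
\[sas^{-1}=a,\qquad sbs^{-1}=ba^\ell,\qquad scs^{-1}=hch'\qquad(h,h'\in E).\]
Put $K=\langle E,s\rangle$, $\sigma_1=h^{-1}s$ and $\sigma_2=h's$. Then
\[G^0=\chi^{-1}(r\Z)=\langle K,c\mid c^{-1}\sigma_1c=\sigma_2\rangle.\]
Let $T$ be the Bass--Serre tree of this HNN extension. The group $F$ acts on it with one orbit of edges and trivial edge stabilisers. In particular, a non-trivial element of $F$ fixes at most one vertex.

\begin{lem}\label{lem:quad}
We have $\ell\ne0$. Also, for some $j\in\{1,2\}$, no non-trivial power of $\sigma_j$ commutes with a non-trivial element of $E$.
\end{lem}

\begin{proof}
Suppose not. We claim that there are $p\ge1$ and $x_j,y_j\in E$, for $j=1,2$, such that $x_j$ commutes with $s$ and $y_j\sigma_j^py_j^{-1}=x_js^p$.

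This is clear if $\ell=0$. If $\ell\ne0$, put $a'=bab^{-1}$. Then $K$ is an HNN extension of $\langle a,a'\rangle\times\langle s\rangle$ with stable letter $b$. Its tree satisfies (D1)--(D3), the twistors at the base vertex being the $\langle a,a'\rangle$-conjugates of $a^\ell$ and $(a')^{-\ell}$. By assumption there is $p\ge1$ such that both $\sigma_1^p$ and $\sigma_2^p$ have non-cyclic centraliser in $K$. By Lemma~\ref{lem:cent}(ii), each fixes a vertex of this tree. As $E$ is transitive on the vertices, the claim follows.

Now replace $c$ by $c'=y_1cy_2^{-1}$. Then $s^pc's^{-p}=x_1^{-1}c'x_2$, with $x_1,x_2$ commuting with $s$. So $a$, $b$ and $c'$ all grow at most linearly under conjugation by $s^p$, contradicting quadratic growth.
\end{proof}

We may therefore orient $T$ invariantly under $G^0$ so that
\begin{equation}\label{eq:orient}
\text{if $e$ ends at $w$, no element of $G^0_e\setminus\{1\}$ commutes with an element of $F_w\setminus\{1\}$.}
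\end{equation}

\subsection{Invariance of the tree}

\begin{lem}\label{lem:source}
If $1\ne\sigma\in G^0$ centralises a non-cyclic subgroup of $F$, then $C_{G^0}(\sigma)$ fixes a vertex of $T$.
\end{lem}

\begin{proof}
Since $F$ has trivial edge stabilisers, the stabiliser in $F$ of an end is cyclic. So $C_{G^0}(\sigma)$ fixes no end, and in particular $\sigma$ is elliptic.

Suppose two edges of $\Fix(\sigma)$ end at $w$. They have the form $e$ and $xe$ with $x\in F_w$. The commutator $\sigma^{-1}x^{-1}\sigma x\in F$ fixes $e$, so it is trivial, and $x=1$ by~\eqref{eq:orient}. Thus each vertex of $\Fix(\sigma)$ has at most one incoming edge in $\Fix(\sigma)$.

Follow incoming edges backwards from each vertex of $\Fix(\sigma)$. Any two of these walks merge, because this holds for walks starting at adjacent vertices. So they all stop at one vertex or all converge to one end. The centraliser fixes this vertex or end, and an end has been excluded.
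\end{proof}

\begin{prop}\label{prop:quadtree}
The group $\Aut(G^0)$ acts on $T$, with $\Ad(g)$ acting as $g$.
\end{prop}

\begin{proof}
Let $\alpha\in\Aut(G^0)$. Since $a^\ell$ is a commutator and $\ell\ne0$, the non-commuting elements $\alpha(a)$ and $\alpha(bab^{-1})$ lie in $F$. Both commute with $\alpha(s)$, so by Lemma~\ref{lem:source} all three fix a vertex $v$. But $\alpha(bab^{-1})$ fixes $\alpha(b)v$ as well, so $\alpha(b)v=v$. Hence $\alpha(K)\le G^0_v$.

The same holds for $\alpha^{-1}$, and no vertex stabiliser contains that of another vertex. So the rule $G^0_{\alpha v}=\alpha(G^0_v)$ defines an action of $\Aut(G^0)$ on the vertices, with $\alpha(gv)=\alpha(g)\alpha(v)$.

It remains to show that adjacency is preserved; compare Levitt's rigidity criterion~\cite{LevRigid}. For an edge $e=[v,w]$, write $\alpha e$ for the path $[\alpha v,\alpha w]$. There is one orbit of edges, so these paths have a common length $L\ge1$.

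Let $e$ and $ge$ be distinct edges meeting at $v$, and suppose that $\alpha e$ and $\alpha(ge)$ overlap in length at least $L/2$. Then they have the same midpoint, which $\alpha(g)$ fixes. So $\alpha(g)$, and hence $g$, fixes a vertex. An elliptic element taking $e$ to a different edge at $v$ must fix $v$. Therefore $\alpha(g)$ fixes $\alpha v$ as well as the midpoint, and so it fixes an edge $f$ of $\alpha e$. Now $G^0_f$ is cyclic and contains $\alpha(G^0_e)$. The latter is maximal cyclic in $G^0$, since $\chi$ takes the value $r$ on a generator of $G^0_e$. So $G^0_f=\alpha(G^0_e)$, which gives $g\in G^0_e$, a contradiction.

All overlaps are thus at most $(L-1)/2$. It follows that vertices at distance $d\ge1$ have images at distance at least $dL-(d-1)(L-1)\ge L$. As $\alpha$ is surjective on vertices, $L=1$.
\end{proof}

\begin{thm}\label{thm:quad}
If $\varphi\in\Aut(F_3)$ has quadratic growth, then $\Out(F_3\rtimes_\varphi\Z)$ is finitely generated.
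\end{thm}

\begin{proof}
Let $\cA$ be the group of automorphisms of $G$ preserving $G^0$. By Proposition~\ref{prop:quadtree} it acts on $T$, which becomes a nearly canonical $G$-tree. Subdivide to remove inversions.

Edge stabilisers meet $F$ trivially, so they are infinite cyclic and have finite outer automorphism groups. A vertex stabiliser meets $F$ trivially or in a conjugate of $E$, so it has the form $F_m\rtimes\Z$ with $m\le2$. Corollary~\ref{cor:low} and Proposition~\ref{prop:glue} complete the proof.
\end{proof}

\rankthree*

\begin{proof}
If $n\le2$ or $\Phi$ has finite order, apply Corollary~\ref{cor:low} with $\cH=(1)$. Otherwise $n=3$ and the growth is linear, quadratic or exponential. These cases are Theorems~\ref{thm:linear}, \ref{thm:quad} and~\ref{thm:exp}.
\end{proof}

\end{document}
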